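\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\NN{\mathcal{N}}
\newcommand\Om{\Omega}
\newcommand\w{\omega}
\newcommand\e{\varepsilon}
\newcommand\del{\partial}
\newcommand\adel{\overline{\partial}}
\newcommand\exd{\mathrm{d}}
\newcommand\haar{\mathbf{h}}
\newcommand\id{\mathrm{id}}
\newcommand\ccpn{\mathbb{CP}^{n-1}}
\newcommand\tr{\triangleright}
\newcommand\tl{\triangleleft}

\title[The Compact Resolvent Condition for $\OO_q(\ccpn)$]{A Short Proof of the Compact Resolvent Condition for Quantum Projective Space}
\author{Claude}
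\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, \'O Buachalla, and Somberg showed that the Heckenberger--Kolb calculus of quantum projective space, with its covariant K\"ahler structure, gives a pair of Dolbeault--Dirac spectral triples. We prove this without computing an eigenvalue, constructing a Casimir, or decomposing the forms of positive degree. A K\"ahler identity and a projective frame reduce the compact resolvent condition to zero forms, where it follows from a $q$-analogue of Euler's identity for the powers of one generator. As a by-product, the same reduction gives the compact resolvent condition for every irreducible quantum flag manifold whose K\"ahler structure is positive definite.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Spectral triples and Drinfeld--Jimbo quantum groups have been most successfully combined on the irreducible quantum flag manifolds. These spaces carry the canonical differential calculi of Heckenberger and Kolb \cite{HK,HKdR}, and the calculi carry K\"ahler structures in the sense of \'O Buachalla \cite{MMF3,MatKahler}. Each positive definite K\"ahler structure has a Dolbeault--Dirac operator $D_{\adel} = \adel + \adel^\dagger$, for which all but one of Connes' axioms hold for general reasons \cite{CQH}. The exception is compactness of the resolvent, which was also the point left open for the earlier Dirac operators of Kr\"ahmer \cite{Kr}.

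For quantum projective space, compactness has been established by calculating the spectrum. After the cases of the Podle\'s sphere \cite{DS} and the quantum projective plane \cite{DDL}, D'Andrea and D\k{a}browski \cite{DD} treated all dimensions by relating the square of their Dirac operator to a Casimir of $U_q(\mathfrak{sl}_n)$. Matassa \cite{MatCP} obtained such a Parthasarathy formula in the framework of Kr\"ahmer and Tucker-Simmons \cite{KTS}. Both arguments rest on commutation relations for quantum root vectors and for quantum exterior and interior products. Das, \'O Buachalla, and Somberg \cite{DOS} worked directly with the K\"ahler structure. They decomposed each $\Om^{(0,k)}$ into irreducibles, arranged explicit highest weight forms into ladders, found the eigenvalues along each ladder, and excluded the degenerate values of the constants involved.

The proof given here follows the classical pattern of an elliptic estimate and a Rellich lemma. It has three steps.
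\begin{enumerate}
\item For an anti-holomorphic form $\w$, the K\"ahler condition gives $\|D_{\adel}\,\w\| = \|\del\w\|$.
\item On anti-holomorphic forms $\del$ is a connection, and so, in a projective frame, it is a bounded perturbation of several copies of $\del$ on zero forms.
\item On zero forms only the powers of one generator $z$ need be considered, and an Euler identity gives $\|\del z^l\| \geq c\, l\, \|z^l\|$, with $c>0$ independent of $l$.
\end{enumerate}
Neither the explicit K\"ahler form nor the relations of the quantum exterior algebra appear, and all values of $q$ are handled together. Unlike the earlier proofs, ours bounds the eigenvalues without determining them.

Several ingredients are due to others. The identity behind the first step is observed, but not used, at the end of \cite[\S 3.1]{DOS}, and \cite[Lemma 6.3]{DD} is a formula of the same kind. The second step adapts the familiar passage from functions to sections in the classical Rellich lemma. The use of the powers $z^l$, and of the $q$-commutation of $z$ with $\del z$ and $\adel z$, comes from \cite{DOS}. What we add is the reduction to zero forms for these operators, and the estimate which replaces the eigenvalue calculation. No result of \cite{DOS} is assumed.

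In \S 2 we recall the calculus and its K\"ahler structure, and check the axioms other than compactness. In \S 3 we carry out the first two steps. In \S 4 we carry out the third, and obtain the main theorem of \cite{DOS}:

\medskip

\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Let $n \geq 2$, and let $q \in \bR \setminus \{-1,0\}$ be any value for which the covariant K\"ahler structure of the Heckenberger--Kolb calculus of $\OO_q(\ccpn)$ is positive definite. Then
\begin{align*}
\Big(\OO_q(\ccpn), L^2\big(\Om^{(\bullet,0)}\big), D_{\del}\Big), & & \Big(\OO_q(\ccpn), L^2\big(\Om^{(0,\bullet)}\big), D_{\adel}\Big)
\end{align*}
are even spectral triples.}

\medskip

As in \cite{DOS}, positive definiteness is what defines the Hilbert spaces. We also recover the fact that both triples have index $1$.

In \S 5, which is not needed for this theorem, we apply the reduction to all irreducible quantum flag manifolds. A short appendix derives the first step directly from the definition of the Hodge map.

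\section{Preliminaries}

This section fixes notation and lists the standard facts on which the proof depends. We write $X \lesssim Y$ if $X \leq CY$ for a constant $C$ independent of the varying form, algebra element, or exponent, and $X \asymp Y$ if $X \lesssim Y \lesssim X$.

\subsection{Quantum Projective Space and its Calculus}

Let $n \geq 2$ and $q \in \bR\setminus\{-1,0\}$. The Hopf $*$-algebra $A = \OO_q(SU_n)$ has generators $u^i_j$ subject to
\begin{align*}
u^i_ku^j_k &= qu^j_ku^i_k, & u^k_iu^k_j &= qu^k_ju^k_i, & & (i<j),\\
u^i_lu^j_k &= u^j_ku^i_l, & u^i_ku^j_l &= u^j_lu^i_k + (q-q^{-1})u^i_lu^j_k, & & (i<j,\ k<l),
\end{align*}
and to the determinant relation
\begin{align} \label{eqn:det}
\sum_{\sigma \in S_n} (-q)^{\mathrm{inv}(\sigma)} u^1_{\sigma(1)} \cdots u^n_{\sigma(n)} = 1.
\end{align}
We have $\Delta(u^i_j) = \sum_k u^i_k \otimes u^k_j$ and $(u^i_j)^* = S(u^j_i)$, where $S(u^i_j)$ is $(-q)^{i-j}$ times the quantum minor omitting row $j$ and column $i$. A quantum minor commutes with each of its own entries \cite[\S 9.2]{KS}, and $A$ is a domain \cite{BG}.

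Let $\pi:A \to H = \OO_q(U_{n-1})$ be the quotient by the ideal generated by $u^a_n, u^n_a$, for $a<n$. Both $A$ and $H$ are cosemisimple. \emph{Quantum projective space} $B = \OO_q(\ccpn)$ is the algebra of coinvariants of $\Delta_R = (\id \otimes \pi)\Delta$. It is generated by the elements $z_{ij} = u^i_nS(u^n_j)$.

The \emph{Heckenberger--Kolb calculus} $\Om^\bullet = \bigoplus \Om^{(j,k)}$ is a left $A$-covariant differential $*$-calculus over $B$, with complex structure $\exd = \del + \adel$ and total degree $2m$, where $m = n-1$. Put $B^+ = B \cap \ker\e$. Then $B^+\Om^\bullet$ is a two-sided $*$-ideal, and $V = \Om^\bullet/B^+\Om^\bullet$ is a finite-dimensional bigraded left $H$-comodule algebra. We use three of its general properties \cite{HKdR,MMF2}.
\begin{enumerate}
\item[(P1)] By Takeuchi's equivalence \cite{Tak}, the map $\w \mapsto \w_{(-1)} \otimes [\w_{(0)}]$ identifies $\Om^\bullet$ with the $*$-subalgebra $A\,\square_H V$ of $A \otimes V$. Given a basis $\{v_j\}$ of $V$, we write $\w = \sum_j \w_j \otimes v_j$, and call the $\w_j \in A$ the \emph{coefficients} of $\w$.
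\item[(P2)] Multiplication gives isomorphisms $V^{(j,0)} \otimes V^{(0,k)} \simeq V^{(j,k)} \simeq V^{(0,k)} \otimes V^{(j,0)}$.
\item[(P3)] Each irreducible $A$-comodule occurs in $\Om^{(j,k)}$ with the same finite multiplicity as for $q=1$. (This is Frobenius reciprocity, since the weights of $V^{(j,k)}$ and the branching rules \cite[Proposition 4.2]{SD} are the classical ones.)
\end{enumerate}
Two facts are special to projective space. First, the classical theory of spherical harmonics and (P3) give
\begin{align} \label{eqn:harmonics}
B = \bigoplus_{l \geq 0} B_l,
\end{align}
with $B_l$ irreducible of highest weight $l(\varpi_1 + \varpi_{n-1})$; see also \cite{NYM}. Second \cite[\S 5]{MMF1}, bases of $V^{(1,0)}$ and $V^{(0,1)}$ are given by
\begin{align} \label{eqn:basis}
e^+_a = [\del z_{an}], & & e^-_a = [\adel z_{na}], & & a = 1, \dots, m,
\end{align}
and all the other cosets $[\del z_{ij}]$ and $[\adel z_{ij}]$ vanish.

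\subsection{The K\"ahler Structure} \label{subsection:Kahler}

The material of this subsection is taken from \cite{MMF3}, in the conventions of \cite{DOS}. The \emph{K\"ahler form} $\kappa$ is a closed, central, real, coinvariant $(1,1)$-form, unique up to a real scalar. Put $L = \kappa \wedge -$. A $k$-form $\gamma$, with $k \leq m$, is \emph{primitive} if $L^{m-k+1}\gamma = 0$, and every form is a sum of forms $L^j\gamma$ with $\gamma$ primitive. For $\gamma$ primitive of bidegree $(s,t)$, with $k = s+t$, the \emph{Hodge map} is defined by
\begin{align} \label{eqn:Weil}
\ast_\kappa (L^j\gamma) = \epsilon_{s,t}\, \frac{j!}{(m-j-k)!}\, L^{m-j-k}\gamma, & & \epsilon_{s,t} = (-1)^{k(k+1)/2}\, i^{s-t}.
\end{align}
It is a bimodule and comodule map commuting with $*$. The \emph{metric} is $g(\w,\nu) = \ast_\kappa(\ast_\kappa(\w^*) \wedge \nu)$ on forms of equal degree, and zero otherwise. Under (P1) it becomes $g(\w,\nu) = \sum_{i,j} \w_i^*\nu_j\,(v_i,v_j)$, where $(\cdot,\cdot)$ is defined on $V$ by the same formula.

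We assume throughout that $g$ is positive definite, which is to say that $(\cdot,\cdot)$ is an inner product. For the appropriate sign of $\kappa$, this holds at least for $q$ in an open interval around $1$. With $\haar$ the Haar state of $A$, the spaces $L^2$ are the completions with respect to $\langle \cdot,\cdot \rangle = \haar \circ g$. Writing $\|c\|^2 = \haar(c^*c)$ for $c \in A$, we have, for any fixed basis of $V$,
\begin{align} \label{eqn:norm}
\|\w\| \asymp \sum\nolimits_j \|\w_j\|.
\end{align}

The integral $\int = \haar \circ \ast_\kappa$ vanishes on exact $2m$-forms, and so, $\del$ and $\adel$ have adjoints $\del^\dagger = -\ast_\kappa \adel\, \ast_\kappa$ and $\adel^\dagger = -\ast_\kappa \del\, \ast_\kappa$. We set
\begin{align*}
D_{\del} = \del + \del^\dagger, & & D_{\adel} = \adel + \adel^\dagger, & & \Delta_{\del} = D_{\del}^2, & & \Delta_{\adel} = D_{\adel}^2.
\end{align*}
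As for any K\"ahler structure, $\Delta_{\del} = \Delta_{\adel}$ \cite[\S 7]{MMF3}. The one consequence of this equality that we need is reproved in Appendix \ref{app}.

\subsection{Dolbeault--Dirac Spectral Triples}

A \emph{spectral triple} $(B,\mathcal{H},D)$ consists of a faithful $*$-representation of $B$ by bounded operators on a separable Hilbert space $\mathcal{H}$, and a self-adjoint operator $D$, such that each $b \in B$ preserves $\mathrm{dom}(D)$, each $[D,b]$ is bounded, and $(1+D^2)^{-1}$ is compact. It is \emph{even} if $\mathcal{H}$ has a $\mathbb{Z}_2$-grading for which $B$ is even and $D$ is odd. In our case $B$ acts by left multiplication, the grading is by parity of degree, and $D$ is the closure of $D_{\del}$ or $D_{\adel}$. The next two results are known (cf.\ \cite{CQH}), and we include the brief proofs.

\begin{lem} \label{lem:bounded}
Left and right multiplication by any fixed element of $A$ are bounded operators on $(A,\|\cdot\|)$.
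\end{lem}
\begin{proof}
The algebra $A$ is spanned by entries of unitary corepresentation matrices $(w_{ij})$. By the modular property of $\haar$ \cite[\S 11.3]{KS}, these can be chosen so that $\haar(w_{ij}^*c) = \lambda_{ij}\haar(cw_{ij}^*)$ for all $c \in A$, with $\lambda_{ij}>0$. Unitarity then gives
$\sum_i \|w_{ij}c\|^2 = \|c\|^2 = \sum_j \lambda_{ij}^{-1}\|cw_{ij}\|^2$.
\end{proof}

Denote by $\NN(R)$ and $\NN_0(R)$ the number of eigenvalues $\mu \leq R$ of $\Delta_{\adel}$, counted with multiplicity, on $\Om^{(0,\bullet)}$ and on $B$ respectively.

\begin{prop} \label{prop:axioms}
The operators $D_{\del}$ and $D_{\adel}$ are diagonalisable. If $\NN(R)$ is finite for all $R \geq 0$, then $\big(B,L^2(\Om^{(\bullet,0)}),D_{\del}\big)$ and $\big(B,L^2(\Om^{(0,\bullet)}),D_{\adel}\big)$ are even spectral triples.
\end{prop}
\begin{proof}
Being a comodule map, the symmetric operator $D_{\adel}$ preserves each of the countably many isotypic components of $\Om^{(0,\bullet)}$, and these are finite-dimensional by (P3). So it has an orthonormal eigenbasis and is essentially self-adjoint. Finiteness of every $\NN(R)$ is then exactly compactness of $(1+D_{\adel}^2)^{-1}$.

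By \eqref{eqn:norm} and Lemma \ref{lem:bounded}, left multiplication by a fixed form is bounded. In particular $B$ acts boundedly. The action is a $*$-representation by the formula for $g$, and it is faithful since $1 \in \Om^{(0,\bullet)}$. The commutator $[\adel,b] = \adel b \wedge -$ is bounded, and hence so is $[\adel^\dagger,b] = -[\adel,b^*]^\dagger$. As $b$ preserves the core $\Om^{(0,\bullet)}$ and has bounded commutator there, it preserves the domain of the closure.

The same arguments apply to $D_{\del}$. Its eigenvalues and multiplicities are those of $D_{\adel}$, because the bijection $*:\Om^{(0,\bullet)} \to \Om^{(\bullet,0)}$ intertwines the two operators.
\end{proof}

\section{Reduction to Zero Forms} \label{section:reduction}

In this section we bound $\NN$ in terms of $\NN_0$. We do not use \eqref{eqn:harmonics} or \eqref{eqn:basis}, and $\{e^+_a\}$ can be any basis of $V^{(1,0)}$.

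\subsection{The Holomorphic Derivative as a Connection}

We first replace $D_{\adel}$ by an operator which obeys a Leibniz rule.

\begin{lem} \label{lem:Kahler}
For $\w \in \Om^{(0,\bullet)}$, we have $\langle \w, \Delta_{\adel}\,\w\rangle = \|D_{\adel}\,\w\|^2 = \|\del\w\|^2$. In particular, $\|\adel b\| = \|\del b\|$ for $b \in B$.
\end{lem}
\begin{proof}
Use $\Delta_{\adel} = \Delta_{\del}$, noting that $\del^\dagger\w = 0$ and $\adel^\dagger b = 0$ for reasons of degree.
\end{proof}

Put $W = V^{(0,\bullet)}$. By (P2), there are unique linear maps $\del_a:\Om^{(0,\bullet)} \to A \otimes W$ such that $\del\w = \sum_a (1 \otimes e^+_a)\,\del_a\w$. On $B$ they take values in $A \otimes V^{(0,0)} = A$. From \eqref{eqn:norm} and the Leibniz rule we get
\begin{align} \label{eqn:Leibniz}
\|\del\w\| \asymp \sum\nolimits_a \|\del_a\w\|, & & \del_a(b\w) = (\del_a b)\w + b\,\del_a\w, & & b \in B.
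\end{align}
Here a basis of $W$ identifies $A \otimes W$ with a space of row vectors over $A$, and rows are always given the norm $\|(c_i)\|^2 = \sum_i\|c_i\|^2$.

\begin{lem} \label{lem:frame}
There exist $f_1, \dots, f_N \in \Om^{(0,\bullet)}$ and a linear map $T = (T_1,\dots,T_N):\Om^{(0,\bullet)} \to B^N$ such that
\begin{align*}
\w = \sum\nolimits_i T_i(\w)f_i, & & \|T\w\| \asymp \|\w\|, & & \|\del T\w\| \lesssim \|\w\| + \|\del\w\|.
\end{align*}
\end{lem}
\begin{proof}
We begin with the usual frame of a homogeneous vector bundle. Take a finite-dimensional subcomodule of $\Om^{(0,\bullet)}$ which maps onto $W$. Since $H$ is cosemisimple, it has a basis $f_1, \dots, f_N$ such that $f_1, \dots, f_s$ span an $H$-subcomodule mapped isomorphically onto $W$, while $[f_i] = 0$ for $i>s$. We use $[f_1], \dots, [f_s]$ as our basis of $W$. Write $\Delta_L(f_i) = \sum_j t_{ij} \otimes f_j$, and consider the matrices
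\begin{align*}
F = (t_{ij})_{i \leq N,\, j \leq s}, & & G = \big(S(t_{ji})\big)_{j \leq s,\, i \leq N}.
\end{align*}
The $i$-th row of $F$ is the form $f_i$, and $GF = 1$ by the antipode axiom. For $\w \in A\,\square_H W$, the entries of $\w G$ lie in $B$. Indeed, $\pi(t_{jp}) = 0$ for $j \leq s < p$, and so,
\begin{align*}
\Delta_R\big((\w G)_i\big) = \sum_{j,k,p \leq s} \w_k S(t_{pi}) \otimes \pi\big(t_{kj}S(t_{jp})\big) = (\w G)_i \otimes 1.
\end{align*}
In particular, $P = FG$ has entries in $B$.

Define $T\w = \w G$, and call this row $b$. Then $\w = bF$, and so, $\|b\| \asymp \|\w\|$ by Lemma \ref{lem:bounded}. Applying \eqref{eqn:Leibniz} to $\w = bF$ and to $b = bP$ gives
\begin{align*}
\del_a\w = (\del_a b)F + b\,\del_aF, & & \del_a b = (\del_a b)FG + b\,\del_aP,
\end{align*}
where $\del_aF$ has rows $\del_af_i$. Substituting the first identity into the second,
\begin{align*}
\del_a b = (\del_a\w)G + b\big(\del_aP - (\del_aF)G\big).
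\end{align*}
The matrices multiplying $\del_a\w$ and $b$ do not depend on $\w$, so Lemma \ref{lem:bounded} gives the last estimate.
\end{proof}

\subsection{Comparing Eigenvalues}

The reduction is now an instance of the min-max argument.

\begin{prop} \label{prop:reduction}
There is a constant $C$ such that $\NN(R) \leq N\,\NN_0\big(C(1+R)\big)$, for all $R \geq 0$.
\end{prop}
\begin{proof}
Let $E \subseteq \Om^{(0,\bullet)}$ be the span of the eigenvectors of $\Delta_{\adel}$ with eigenvalue at most $R$. For $\w \in E$, Lemma \ref{lem:Kahler} gives $\|\del\w\|^2 \leq R\|\w\|^2$. Hence, by Lemma \ref{lem:frame},
\begin{align} \label{eqn:minmax}
\|\del T\w\|^2 \leq C(1+R)\,\|T\w\|^2,
\end{align}
with $C$ independent of $R$ and $\w$. Let $E_0 \subseteq B$ be the span of the eigenvectors with eigenvalue at most $C(1+R)$. A non-zero $b \in B$ orthogonal to $E_0$ satisfies $\|\del b\|^2 > C(1+R)\|b\|^2$, again by Lemma \ref{lem:Kahler}. So if every $T_i(\w)$ is orthogonal to $E_0$, then \eqref{eqn:minmax} forces $T\w = 0$, and hence $\w = 0$. Thus $T$, followed by the projection onto $E_0^N$, is injective on $E$.
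\end{proof}

\section{The Spectral Triples of Quantum Projective Space}

It remains to treat zero forms. In this section we recover $z_{1n}^l$ from its derivatives using multipliers which do not depend on $l$, and deduce the main theorem.

\subsection{A Quantum Euler Identity}

Throughout, $a$ ranges over $1, \dots, n-1$, and we abbreviate
\begin{align*}
x_i = u^1_i, & & y_i = S(u^i_n), & & x = x_n, & & y = y_n, & & z = z_{1n} = xy.
\end{align*}
Then $\Delta(z) = \sum_{i,j} x_iy_j \otimes z_{ij}$. Modulo the Hopf ideal generated by the $u^i_j$ with $i<j$, which defines a Borel subgroup, this coaction reduces to $u^1_1S(u^n_n) \otimes z$. So $z^l$, which is non-zero because $A$ is a domain, is a highest weight vector of weight $l(\varpi_1+\varpi_{n-1})$. Hence $z^l \in B_l$.

Define derivations $\adel_a:B \to A$ by $\adel b = \sum_a \adel_a b \otimes e^-_a$. From \eqref{eqn:basis} and the formula for $\Delta(z)$,
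\begin{align*}
\del_a z = x_ay, & & \adel_a z = xy_a.
\end{align*}
We use the quantum integers $[l]_q = q^{1-l} + q^{3-l} + \cdots + q^{l-1}$.

\begin{lem} \label{lem:Euler}
There exist $c_a, c'_a \in A$ such that, for all $l \geq 1$,
\begin{align} \label{eqn:Euler}
[l]_q\, z^l = \sum\nolimits_a \Big( x\,\del_a(z^l)\,c_a + q^{-1}y\,\adel_a(z^l)\,c'_a \Big).
\end{align}
\end{lem}
\begin{proof}
We have the five relations
\begin{align*}
x_ax = qxx_a, & & yy_a = qy_ay, & & x_ay = yx_a, & & xy_a = y_ax, & & yx = qxy.
\end{align*}
The first is a defining relation of $A$, and the second is the image of one under $S$. The third and fourth say that a minor commutes with one of its entries. For the fifth, each monomial of the minor $y$ has exactly one factor $u^1_a$ from the first row, and its other factors commute with $u^1_n$. It follows that
\begin{align*}
(\del_a z)z &= q^{2}z\,\del_a z, & xz &= q^{-1}zx, & x\,\del_a z &= zx_a,\\
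(\adel_a z)z &= q^{-2}z\,\adel_a z, & yz &= qzy, & y\,\adel_a z &= qzy_a.
\end{align*}
The Leibniz rule now gives
\begin{align} \label{eqn:powers}
x\,\del_a(z^l) = \sum_{i=0}^{l-1} xz^{l-1-i}(\del_a z)z^i = [l]_q\, z^lx_a, & & y\,\adel_a(z^l) = q\,[l]_q\, z^ly_a.
\end{align}

In the determinant relation \eqref{eqn:det}, every term with $\sigma(n) = n$ begins with some $x_a$, and the terms with $\sigma(n) = a$ add up to a scalar multiple of $y_au^n_a$. Therefore
\begin{align*}
1 = \sum\nolimits_a \big(x_ac_a + y_ac'_a\big), & & \text{for some } c_a, c'_a \in A.
\end{align*}
Multiply this on the left by $[l]_q\,z^l$ and apply \eqref{eqn:powers}.
\end{proof}

\subsection{The Dolbeault--Dirac Pair}

The summands in \eqref{eqn:harmonics} are pairwise non-isomorphic, so by Schur's lemma $\Delta_{\adel}$ acts on $B_l$ as a scalar $\mu_l$.

\begin{cor} \label{cor:growth}
We have $l^2 \leq [l]_q^2 \lesssim \mu_l$, for $l \geq 1$.
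\end{cor}
\begin{proof}
The first inequality is that of the arithmetic and geometric means. For the second, take norms in \eqref{eqn:Euler}. By Lemma \ref{lem:bounded}, \eqref{eqn:norm}, and Lemma \ref{lem:Kahler},
\[
\big|[l]_q\big|\,\|z^l\| \lesssim \|\del z^l\| + \|\adel z^l\| = 2\sqrt{\mu_l}\,\|z^l\|. \qedhere
\]
\end{proof}

\begin{thm} \label{thm:main}
Let $n \geq 2$, and let $q \in \bR \setminus \{-1,0\}$ be any value for which the covariant K\"ahler structure of the Heckenberger--Kolb calculus of $\OO_q(\ccpn)$ is positive definite. Then
\begin{align*}
\Big(\OO_q(\ccpn), L^2\big(\Om^{(\bullet,0)}\big), D_{\del}\Big), & & \Big(\OO_q(\ccpn), L^2\big(\Om^{(0,\bullet)}\big), D_{\adel}\Big)
\end{align*}
are even spectral triples.
\end{thm}
\begin{proof}
Each $B_l$ is finite-dimensional and $\mu_l \to \infty$, so $\NN_0(R)$ is finite for all $R$. By Proposition \ref{prop:reduction} so is $\NN(R)$, and Proposition \ref{prop:axioms} applies.
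\end{proof}

The index can be found by counting multiplicities, as in Bott's treatment of homogeneous operators \cite{Bott}.

\begin{cor} \label{cor:index}
Both spectral triples have index $1$, and hence non-trivial $K$-homology class.
\end{cor}
\begin{proof}
The kernel of either operator is the sum of its kernels on the isotypic components. Each component is finite-dimensional, so it contributes to the index the dimension of its even part minus that of its odd part. By (P3) these numbers are the same as for $q=1$, where they add up to the holomorphic Euler characteristic of $\ccpn$, which is $1$.
\end{proof}

\section{Extension to the Irreducible Quantum Flag Manifolds}

It is conjectured in \cite[\S 7]{DOS} that Theorem \ref{thm:main} extends to all irreducible quantum flag manifolds. Beyond projective space, the results known to us concern the case $B_2 = C_2$ \cite{MatLG,DOW} and the zero forms of the quantum quadrics \cite{DG}. In this section we prove the extension whenever the K\"ahler structure is positive definite.

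\subsection{The Setting}

Let $q>0$, $q \neq 1$, let $\mathfrak{g}$ be a complex simple Lie algebra, and let $\alpha_p$ be a simple root with coefficient $1$ in the highest root $\theta$. We regard elements of $U_q(\mathfrak{g})$ as functionals on $A = \OO_q(G)$, acting by $X \tr c = c_{(1)}X(c_{(2)})$ and $c \tl X = X(c_{(1)})c_{(2)}$. Let $U_0$ be the Hopf subalgebra generated by all the $K_i^{\pm 1}$ and by $E_j, F_j$, for $j \neq p$. The \emph{irreducible quantum flag manifold} $B = \OO_q(G/L_S)$ is the algebra of $U_0$-invariants for $\tr$.

Its Heckenberger--Kolb calculus satisfies (P1)--(P3), and the map $B^+ \to V^1$, $b \mapsto [\exd b]$, has kernel $(B^+)^2$ \cite[\S 3.2, \S 3.3]{HKdR}. For all but finitely many $q$ it has a covariant K\"ahler structure \cite[Theorem 5.10]{MatKahler}. The integral is closed, and the metric is positive definite for $q$ near $1$ \cite{CQH}. For any $q$ at which we have a positive definite K\"ahler structure, everything from \S\ref{subsection:Kahler} to the end of \S\ref{section:reduction} applies without change, with $m = \dim_{\bC} G/L_S$. By (P2), Lemma \ref{lem:frame} also holds for $\Om^{(\bullet,0)}$, with $\adel$ in place of $\del$.

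\subsection{The Estimate on Zero Forms}

Put $U_1 = U_0 + U_0E_pU_0$. We first show that products of two elements of $U_1$ are dominated by the Laplacian.

\begin{lem} \label{lem:second}
Fix $X,Y \in U_1$. For all $\mu$ and all $b \in B$ with $\Delta_{\adel}\,b = \mu b$, we have
\[
\|XY \tr b\| \lesssim (1+\mu)\|b\|.
\]
\end{lem}
\begin{proof}
Since $\Delta(U_1) \subseteq U_1 \otimes U_0 + U_0 \otimes U_1$, and $U_0$ vanishes on $B^+$, each $Z \in U_1$ vanishes on $(B^+)^2$. So there is a functional $\xi_Z$ on $V^1$ with $Z(c) = Z(1)\e(c) + \xi_Z[\exd c]$ for $c \in B$, whence
\begin{align} \label{eqn:first}
Z \tr c = Z(1)c + (\id \otimes \xi_Z)(\exd c), & & \|Z \tr c\| \lesssim \|c\| + \|\del c\| = \|c\| + \|\adel c\|.
\end{align}
By Lemma \ref{lem:frame}, the coefficients of $\w \in \Om^{(0,\bullet)}$ are $\w_j = \sum_i T_i(\w)t_{ij}$, with fixed $t_{ij} \in A$. Therefore $X \tr \w_j = \sum_i \big(X_{(1)} \tr T_i(\w)\big)\big(X_{(2)} \tr t_{ij}\big)$, where we can take $X_{(1)} \in U_1$. Now \eqref{eqn:first} and Lemmas \ref{lem:bounded} and \ref{lem:frame} give $\|X \tr \w_j\| \lesssim \|\w\| + \|\del\w\|$. In the same way, $\|X \tr \nu_j\| \lesssim \|\nu\| + \|\adel\nu\|$ for $\nu \in \Om^{(\bullet,0)}$.

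By \eqref{eqn:first}, $Y \tr b$ is a fixed linear combination of $b$ and the coefficients of $\adel b$ and $\del b$. Hence
\[
\|XY \tr b\| \lesssim \|b\| + \|\del b\| + \|\del\adel b\|.
\]
Finally, Lemma \ref{lem:Kahler} gives $\|\del b\| = \sqrt{\mu}\,\|b\|$ and $\|\del\adel b\| = \|D_{\adel}\,\adel b\| = \mu\|b\|$.
\end{proof}

The Euler identity is now replaced by the $R$-matrix relation, which conjugates the left action into the right action. Conjugations of this kind have been used to study the quantum metrics of the Podle\'s sphere and of quantum projective space \cite{AKK,KK}.

\begin{thm}
Let $B$ be an irreducible quantum flag manifold, with $q>0$, $q \neq 1$, whose Heckenberger--Kolb calculus has a positive definite covariant K\"ahler structure. Then $\big(B,L^2(\Om^{(\bullet,0)}),D_{\del}\big)$ and $\big(B,L^2(\Om^{(0,\bullet)}),D_{\adel}\big)$ are even spectral triples of index $1$.
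\end{thm}
\begin{proof}
Let $w_{ij} \in A$ be the matrix coefficients of the irreducible module of highest weight $\theta$, in a basis with weights $\beta_1 = \theta, \beta_2, \dots$. Put $\ell_{ij} = (\id \otimes w_{ij})(\mathcal{R})$, where $\mathcal{R}$ is the universal $R$-matrix. By the triangular form of $\mathcal{R}$ \cite[\S 8.3]{KS}, we have $\ell_{11} = K_\theta$, and each $\ell_{ij}$ is a monomial in the $K_k^{\pm 1}$ times a polynomial in the $E_k$ of weight $\beta_j - \beta_i$. Each $\beta_i$ is a root or zero, so $\alpha_p$ has coefficient at most $2$ in $\beta_j - \beta_i$. Thus $\ell_{ij}$ is a sum of products of two elements of $U_1$.

Pairing the relation $\mathcal{R}\,\Delta(\cdot) = \Delta^{\mathrm{op}}(\cdot)\,\mathcal{R}$ with $b \otimes w_{1j}$ gives $\sum_k (b \tl \ell_{1k})w_{kj} = \sum_k w_{1k}(\ell_{kj} \tr b)$. Multiplying on the right by $S(w_{j1})$ and summing over $j$,
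\[
b \tl K_\theta = \sum\nolimits_{j,k} w_{1k}\,(\ell_{kj} \tr b)\,S(w_{j1}).
\]
So Lemmas \ref{lem:bounded} and \ref{lem:second} give $\|b \tl K_\theta\| \lesssim (1+\mu)\|b\|$ on the $\mu$-eigenspace of $\Delta_{\adel}$ in $B$.

This eigenspace is a subcomodule. If it has an irreducible summand of highest weight $\lambda$, then by Weyl group symmetry both $q^{(\lambda,\theta)}$ and $q^{-(\lambda,\theta)}$ are eigenvalues of $\tl\, K_\theta$ on it. Hence
\[
\max(q,q^{-1})^{(\lambda,\theta)} \lesssim 1+\mu.
\]
Every fundamental weight pairs positively with $\theta$, so only finitely many $\lambda$ occur with $\mu \leq R$, each with finite multiplicity by (P3). Thus $\NN_0(R)$ is finite, and Propositions \ref{prop:reduction} and \ref{prop:axioms} apply. The index is found as in Corollary \ref{cor:index}, since a flag manifold has holomorphic Euler characteristic $1$.
\end{proof}

\appendix

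\section{The K\"ahler Identity on Anti-Holomorphic Forms} \label{app}

In this appendix we prove Lemma \ref{lem:Kahler} without quoting the equality of the Laplacians, by the classical Hodge--Riemann calculation. For $\gamma$ primitive of bidegree $(s,t)$, formula \eqref{eqn:Weil} gives
\begin{align} \label{eqn:HR}
\int \gamma^* \wedge L^{m-s-t}\gamma = \epsilon_{s,t}\,(m-s-t)!\,\|\gamma\|^2, & & \|L\gamma\|^2 = (m-s-t)\|\gamma\|^2.
\end{align}
Anti-holomorphic forms are primitive for reasons of bidegree. Let $\w \in \Om^{(0,k)}$ and $r = m-k$. Write $\del\w = \alpha + L\beta$, with $\beta \in \Om^{(0,k-1)}$ and $L^r\alpha = 0$. The two summands are orthogonal, since $\ast_\kappa(L\beta)$ is a multiple of $L^r\beta$. As $\kappa$ is closed, $\del(\ast_\kappa\w) = \epsilon_{0,k}L^{r+1}\beta/r!$. Hence \eqref{eqn:Weil} and \eqref{eqn:HR} give
\begin{align*}
\|\adel^\dagger\w\|^2 = (r+1)^2\|\beta\|^2, & & \|\del\w\|^2 = \|\alpha\|^2 + (r+1)\|\beta\|^2.
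\end{align*}
The claim $\|\del\w\|^2 = \|\adel\w\|^2 + \|\adel^\dagger\w\|^2$ is therefore equivalent to
\begin{align} \label{eqn:Stokes}
\|\adel\w\|^2 - \|\alpha\|^2 + r(r+1)\|\beta\|^2 = 0.
\end{align}
For $r=0$ each term vanishes. For $r \geq 1$, the form $(\exd\w)^* \wedge L^{r-1}\exd\w$ is exact, so its integral is zero. Substitute $\exd\w = \adel\w + \alpha + L\beta$. The cross terms vanish, either by bidegree or because $L^r\alpha = 0$. Since $\epsilon_{0,k+1} = -\epsilon_{1,k} = \epsilon_{0,k-1}$, formula \eqref{eqn:HR} shows that the remaining terms add up to $\epsilon_{0,k+1}(r-1)!$ times the left side of \eqref{eqn:Stokes}. \qed

\begin{thebibliography}{99}

\bibitem{AKK} K.~Aguilar, J.~Kaad, and D.~Kyed, \emph{The Podle\'s spheres converge to the sphere}, Comm. Math. Phys. 392 (2022).

\bibitem{Bott} R.~Bott, \emph{The index theorem for homogeneous differential operators}, in Differential and Combinatorial Topology, Princeton University Press, 1965.

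\bibitem{BG} K.~A.~Brown and K.~R.~Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, 2002.

\bibitem{DS} L.~D\k{a}browski and A.~Sitarz, \emph{Dirac operator on the standard Podle\'s quantum sphere}, Banach Center Publ. 61 (2003).

\bibitem{DD} F.~D'Andrea and L.~D\k{a}browski, \emph{Dirac operators on quantum projective spaces}, Comm. Math. Phys. 295 (2010), arXiv:0901.4735.

\bibitem{DDL} F.~D'Andrea, L.~D\k{a}browski, and G.~Landi, \emph{The noncommutative geometry of the quantum projective plane}, Rev. Math. Phys. 20 (2008).

\bibitem{DOS} B.~Das, R.~\'O Buachalla, and P.~Somberg, \emph{A Dolbeault--Dirac spectral triple for quantum projective space}, Doc. Math. 25 (2020), arXiv:1903.07599.

\bibitem{CQH} B.~Das, R.~\'O Buachalla, and P.~Somberg, \emph{Compact quantum homogeneous K\"ahler spaces}, arXiv:1910.14007.

\bibitem{DG} F.~D\'iaz Garc\'ia, \emph{Spectrum of the $\adel$-Laplace operator on zero forms for the quantum quadric $\OO_q(\mathbf{Q}_N)$}, arXiv:2211.15789.

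\bibitem{DOW} F.~D\'iaz Garc\'ia, R.~\'O Buachalla, and E.~Wagner, \emph{A Dolbeault--Dirac spectral triple for the $B_2$-irreducible quantum flag manifold}, Comm. Math. Phys. 395 (2022).

\bibitem{HK} I.~Heckenberger and S.~Kolb, \emph{The locally finite part of the dual coalgebra of quantized irreducible flag manifolds}, Proc. London Math. Soc. 89 (2004).

\bibitem{HKdR} I.~Heckenberger and S.~Kolb, \emph{De Rham complex for quantized irreducible flag manifolds}, J. Algebra 305 (2006), arXiv:math/0307402.

\bibitem{KK} J.~Kaad and D.~Kyed, \emph{Gromov--Hausdorff continuity of quantum projective spaces}, arXiv:2612.18417.

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{Kr} U.~Kr\"ahmer, \emph{Dirac operators on quantum flag manifolds}, Lett. Math. Phys. 67 (2004).

\bibitem{KTS} U.~Kr\"ahmer and M.~Tucker-Simmons, \emph{On the Dolbeault--Dirac operator of quantized symmetric spaces}, Trans. London Math. Soc. 2 (2015), arXiv:1307.7106.

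\bibitem{MatCP} M.~Matassa, \emph{On the Dolbeault--Dirac operators on quantum projective spaces}, J. Lie Theory 28 (2018), arXiv:1507.01823.

\bibitem{MatKahler} M.~Matassa, \emph{K\"ahler structures on quantum irreducible flag manifolds}, J. Geom. Phys. 145 (2019), arXiv:1901.09544.

\bibitem{MatLG} M.~Matassa, \emph{The Parthasarathy formula and a spectral triple for the quantum Lagrangian Grassmannian of rank two}, arXiv:1810.06456.

\bibitem{NYM} M.~Noumi, H.~Yamada, and K.~Mimachi, \emph{Finite dimensional representations of the quantum group $GL_q(n;\bC)$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$}, Japan. J. Math. 19 (1993).

\bibitem{MMF1} R.~\'O Buachalla, \emph{Quantum bundle description of quantum projective spaces}, Comm. Math. Phys. 316 (2012).

\bibitem{MMF2} R.~\'O Buachalla, \emph{Noncommutative complex structures on quantum homogeneous spaces}, J. Geom. Phys. 99 (2016), arXiv:1108.2374.

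\bibitem{MMF3} R.~\'O Buachalla, \emph{Noncommutative K\"ahler structures on quantum homogeneous spaces}, Adv. Math. 322 (2017), arXiv:1602.08484.

\bibitem{SD} J.~V.~Stokman and M.~S.~Dijkhuizen, \emph{Quantized flag manifolds and irreducible $*$-representations}, Comm. Math. Phys. 203 (1999).

\bibitem{Tak} M.~Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra 60 (1979).

\end{thebibliography}

\end{document}
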